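\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Frame counts in classical groups:\\ sharp bounds in characteristic zero and over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a set of $N$ vectors in $k^n$. Slavov proved that $E$ contains $\ll_n N^{n-1/n}$ frames of a given type for $\SL_n$, and conjectured the bound $N^{3n/4}$ for $\Sp_n$. We show that over every field of characteristic zero the sharp exponents are $n-2/3$ and $2n/3$. In characteristic $p$ we prove the symplectic bound $(N^{4/3}+N^2/p)^{n/2}$, which is sharp for all $N\le p^2$. For $\SL_n$ we improve on $N^{n-1/n}$ throughout the range $N<p^n$, and we obtain the exact order of magnitude when $N\le p$ and when $p^{(n+1)/2}\le N\le p^n$.
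\end{abstract}

\section{Introduction}

Fix a field $k$ and put $V=k^n$, where $n\ge2$. Let $G$ be one of
\[
\SL_n,\qquad \Sp(V,\omega),\qquad \OO(V,B),\qquad \SO(V,B).
\]
Here $\omega$ is a non-degenerate alternating form, $B$ is a non-degenerate symmetric form, and $\operatorname{char}k\ne2$ in the last two cases. To a basis $u=(u_1,\dots,u_n)$ and a finite set $E\subset V$, Slavov \cite{Slavov} attaches the set
\[
T^G_{E,u}:=\{g\in G(k)\mid gu_1,\dots,gu_n\in E\}.
\]
The corresponding tuples $(gu_1,\dots,gu_n)$ are the \textsf{$G$-frames} of type $u$ in $E$. For $\SL_n$ they are the tuples in $E^n$ with the same determinant as $u$. For $\Sp(V,\omega)$ and $\OO(V,B)$ they are the tuples with the same Gram matrix as $u$.

We write $N=|E|$. We let $p$ be the characteristic of $k$, with $p=\infty$ in characteristic zero. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ depend at most on $n$. A bound is called \textsf{sharp} in a range of $N$ if, for every $N$ in that range, it is attained up to a constant by some $u$ and some set of size $\asymp N$.

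The paper \cite{Slavov} studies the bounds for $|T^G_{E,u}|$ that hold over all fields at once. Its extremal examples for the groups above are built from large finite subfields. This leaves the following

\begin{question}
How large can $|T^G_{E,u}|$ be when the characteristic is prescribed?
\end{question}

We answer it in characteristic zero, as recorded in Table \ref{Tab:results}, and in wide ranges of $N$ in positive characteristic.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|c|}
\hline
$G$ & exponent in \cite{Slavov} & char.\ $0$ & upper bound & example\\ \hline
$\SL_n$ & $n-1/n$ & $n-2/3$ & Theorem \ref{Thm:SL} & \ref{Exa:SL}\\ \hline
$\Sp(V,\omega)$ & $3n/4$ (conjectural for $n\ge4$) & $2n/3$ & Theorem \ref{Thm:Sp} & \ref{Exa:Sp}\\ \hline
$\OO(V,B)$, $\SO(V,B)$ & $n/2$ (conditional for $n\ge4$) & $n/2$ & Section \ref{Sec:O} & \ref{Exa:O}\\ \hline
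\end{tabular}
\caption{Sharp exponents in characteristic zero}
\label{Tab:results}
\end{table}

\subsection{The special linear group}

\begin{theorem}\label{Thm:SL}
For every field $k$, every basis $u$, and every set $E\subset k^n$ of size $N$,
\[
|T^{\SL_n}_{E,u}|\ll
\begin{cases}
N^{n-2/3} & \text{if } N\le p,\\[2pt]
N^n\,(p^{n-2}N)^{-\frac{2}{3(n-1)}} & \text{if } p\le N\le p^{(n+1)/2},\\[2pt]
N^n/p & \text{if } N\ge p^{(n+1)/2}.
\end{cases}
\]
In particular, $|T^{\SL_n}_{E,u}|\ll N^{n-2/3}$ in characteristic zero.
\end{theorem}

The proof is in Section \ref{Sec:SL}. For $N=p^s$ with $0<s<n$, the theorem saves a power of $p$ over the bound $N^{n-1/n}$ of \cite[Section 1.1]{Slavov}. No saving is possible at $s=n$. By Example \ref{Exa:SL}, the first bound is sharp for all $N\le p$, and the third for $p^{(n+1)/2}\le N\le p^n$. Over $\F_p$ the latter range extends to the size of the whole space.

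The case $n=2$ is the point--line incidence problem. It was solved by Szemer\'edi and Trotter \cite{ST} over $\mathbb R$, and by T\'oth \cite{Toth} and Zahl \cite{Zahl} over $\mathbb C$. The version in positive characteristic is a recent theorem of Lewko \cite{Lewko}; see also the independent work of Miao and Xie \cite{MX}. Lewko's theorem is the only incidence theorem that we quote. For $n\ge3$ and $k=\mathbb R$, Do \cite{Do} obtained the exponent $n-n/(n^2-n+1)+\varepsilon$. Her saving tends to $0$ as $n$ grows, as does the saving in \cite{Slavov}.

\begin{remark}
For $n\ge3$ and $p<N<p^{(n+1)/2}$, our upper bound does not match our examples. We expect the true order to be $N^{n-2/3}+N^n/p$ for all $N\le p^n$, but we have not proved this in the middle range.
\end{remark}

\subsection{The symplectic group}

\begin{theorem}\label{Thm:Sp}
For every field $k$, every basis $u$, and every set $E\subset V$ of size $N$,
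\[
|T^{\Sp(V,\omega)}_{E,u}|\ll \Bigl(N^{4/3}+\frac{N^2}{p}\Bigr)^{n/2}.
\]
In particular, $|T^{\Sp(V,\omega)}_{E,u}|\ll N^{2n/3}$ in characteristic zero, and also when $N\le p^{3/2}$.
\end{theorem}

The proof is in Section \ref{Sec:Sp}. There is no assumption on the Gram matrix of $u$. Example \ref{Exa:Sp} shows that the bound is sharp, over every field, for all $N\le p^2$. This is exactly the range in which it is at most the bound $N^{3n/4}$ conjectured in \cite[Section 1.4]{Slavov}. For larger $N$, see Remark \ref{Rem:large}.

\subsection{Orthogonal groups and setwise stabilizers}

For orthogonal groups nothing is gained in characteristic zero: Example \ref{Exa:O} has $\gg N^{n/2}$ frames. To complete Table \ref{Tab:results}, we check in Section \ref{Sec:O} that the matching upper bound is a by-product of the lemmas used for Theorem \ref{Thm:Sp}.

In characteristic zero, the sharp exponents for the setwise stabilizer of a spanning set are $n-1$, $n/2$ and $\lfloor n/2\rfloor$ for the three rows of the table \cite[Section 1.5]{Slavov}. Frames and stabilizers have the same exponent in all the cases where both are determined in \cite{Slavov}. Our results show that in characteristic zero the two exponents differ for $\SL_n$, for $\Sp(V,\omega)$, and for orthogonal groups in odd dimension.

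\section{Examples}

The first three examples are standard adaptations of Elekes's grid \cite{Elekes} and of the constructions in \cite[Section 2]{Slavov}; compare also \cite[Section 5.2]{Do}.

\begin{example}\label{Exa:plane}
The vectors $x=(s,t)$ and $y=(-1/b,-a/b)$ satisfy $\det(x,y)=1$ exactly when $t=as+b$. If $2m^2<p$, take
\[
s,a\in\{1,\dots,m\},\qquad b\in\{1,\dots,m^2\},\qquad t\in\{1,\dots,2m^2\}.
\]
This gives $\asymp m^3$ vectors and at least $m^4$ pairs of determinant $1$. If $m\le p<\infty$, take $s,a\in\{1,\dots,m\}$, $b\in\F_p^*$ and $t\in\F_p$. This gives $\asymp mp$ vectors and at least $m^2(p-1)$ pairs. Use the first choice for $N\le p^{3/2}$ and the second otherwise. For every $N\le p^2$ we obtain $E_0\subset k^2$ with $|E_0|\asymp N$ and with $\gg N^{4/3}+N^2/p$ pairs of determinant $1$.
\end{example}

\begin{example}\label{Exa:SL}
Place $E_0$ in $\spn(e_1,e_2)\subset k^n$, and let $E=E_0\cup\bigcup_{j\ge3}(e_j+E_0)$. If $x_1,x_2\in E_0$ and $x_j\in e_j+E_0$ for $j\ge3$, then $\det(x_1,\dots,x_n)$ is the planar determinant of $x_1,x_2$. Hence $E$ contains $\gg N^{n-2/3}$ tuples of determinant $1$.

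If $p<\infty$ and $n\le N\le p^n$, a random $N$-element subset of $\F_p^n$ contains on average $\gg N^n/p$ such tuples, because $|\SL_n(\F_p)|\asymp p^{n^2-1}$.
\end{example}

\begin{example}\label{Exa:Sp}
Write $V$ as an orthogonal sum of $n/2$ symplectic planes, and put a copy of $E_0$ in each. The union contains $\gg(N^{4/3}+N^2/p)^{n/2}$ symplectic bases.
\end{example}

\begin{example}\label{Exa:O}
Let $k$ be algebraically closed of characteristic zero, so that all non-degenerate symmetric forms of a given dimension are equivalent. In a hyperbolic plane, the pairs $(t,0),(0,1/t)$ with $1\le t\le N$ are $N$ frames of one type.

In dimension $3$, consider the polynomials of degree at most $2$, with the discriminant as quadratic form. For $a\ne b$ put $v_{ab}=(X-a)(X-b)/(a-b)$. If $a,b,c$ are distinct, the Gram matrix of $(v_{ab},v_{bc},v_{ca})$ has diagonal entries $1$ and all other entries $-1$. Its determinant is $-4$. Taking $a,b,c\in\{1,\dots,m\}$ gives $m(m-1)(m-2)$ frames in a set of $m(m-1)$ vectors.

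Orthogonal sums of these configurations give $\gg N^{n/2}$ frames for every $n\ge2$. At least half of them have the same determinant, which settles $\SO(V,B)$ as well.
\end{example}

\section{The special linear group}\label{Sec:SL}

As in \cite[Section 3]{Slavov}, we argue by induction on the dimension. We pass to the quotient by one vector of the frame and use weights to record the resulting multiplicities. The gain comes from choosing the vector whose direction is least popular.

From now on, if $\operatorname{char}k=0$, the letter $p$ denotes an arbitrary real number $\ge2$, which we may take as large as we wish.

\subsection{Setup for a weighted statement}

A \textsf{weight} is a finitely supported non-negative function $\mu$. We write $\mu(S)=\sum_{x\in S}\mu(x)$, and call the sum of all values the \textsf{mass}. The \textsf{direction} of $x\ne0$ is its class $[x]\in\PP(V)$.

\begin{proposition}\label{Prop:SL}
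Let $\dim V=n\ge2$, let $\Delta$ be an alternating $n$-linear form on $V$, and let $\tau\in k^*$. Let $\mu_1,\dots,\mu_n$ be weights on $V\setminus\{0\}$ and $\rho$ a weight on $\PP(V)$, all of mass at most $1$. Let $0<\theta\le1$ and $\delta_1,\dots,\delta_n\ge\theta/p$. Suppose that
\begin{equation}\label{eq:hyp}
\mu_i(x)\le\delta_i\max\bigl\{\theta^{n-2},\ \min\{1,p\rho([x])\}\bigr\}\qquad\text{for all $i$ and $x$.}
\end{equation}
Then
\[
\sum_{\Delta(x_1,\dots,x_n)=\tau}\mu_1(x_1)\cdots\mu_n(x_n)\ \ll\ \Psi:=\sum_{i<j}(\delta_i\delta_j)^{1/3}+\sum_i\delta_i+\frac1p.
\]
\end{proposition}

Note that \eqref{eq:hyp} implies $\mu_i\le\delta_i$. If $\mu_i$ has mass $w_i\in(0,1]$, we may apply the proposition to $\mu_i/w_i$ and $\delta_i/w_i$. It therefore bounds the same sum by a constant times
\begin{equation}\label{eq:homog}
\sum_{i<j}(\delta_i\delta_j)^{1/3}(w_iw_j)^{2/3}\prod_{l\ne i,j}w_l+\sum_i\delta_i\prod_{l\ne i}w_l+\frac1p\prod_l w_l .
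\end{equation}
This is trivially true also when some $w_i=0$.

\begin{proof}[Proof of Theorem \ref{Thm:SL}]
Take $\Delta=\det$, $\tau=\det(u)$ and $\rho=0$, and let each $\mu_i$ equal $1/N$ on $E\setminus\{0\}$. If $N\le p$, take $\theta=1$ and $\delta_i=1/N$. Then $\Psi\ll N^{-2/3}$. If $N>p$, take
\[
\theta=(p/N)^{1/(n-1)},\qquad \delta_i=\delta:=\theta/p=(p^{n-2}N)^{-1/(n-1)}.
\]
Then $\delta\theta^{n-2}=1/N$, so \eqref{eq:hyp} holds, and $\Psi\ll\delta^{2/3}+1/p$. Finally, $\delta^{2/3}\le1/p$ exactly when $N\ge p^{(n+1)/2}$.
\end{proof}

\subsection{Incidence preparations}

\begin{theorem}[Theorem 1 in \cite{Lewko}]\label{Thm:Lewko}
A set of $m$ points and a set of $l$ lines in $k^2$ have at most $3(ml)^{2/3}+m+l+2ml/p$ incidences. In characteristic zero the last term can be omitted.
\end{theorem}

The same bound holds in affine or projective space of any dimension: extend scalars to $\overline k$, project generically to a plane, and choose a generic affine chart.

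\begin{lemma}\label{Lem:inc}
Let $\alpha$ be a weight on an affine or projective space over $k$, with mass at most $a$ and values at most $\delta$, where $a,\delta>0$.
\begin{itemize}
\item[a)] If $\beta$ is a weight on lines, with mass at most $b$ and values at most $\varepsilon$, then
\[
\sum_\ell\alpha(\ell)\beta(\ell)\le3(ab)^{2/3}(\delta\varepsilon)^{1/3}+a\varepsilon+b\delta+2ab/p.
\]
\item[b)] If $\eta\ge2\delta+4a/p$, then $\displaystyle\sum_{\ell:\ \alpha(\ell)\ge\eta}\alpha(\ell)\ll a^2\delta/\eta^2+a$.
\item[c)] At most $\sqrt{a/\delta}$ lines satisfy $\alpha(\ell)\ge2\sqrt{a\delta}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Keep each point $x$ with probability $\alpha(x)/\delta$ and each line $\ell$ with probability $\beta(\ell)/\varepsilon$, independently. Apply Theorem \ref{Thm:Lewko}, take expectations using the concavity of $t^{2/3}$, and multiply by $\delta\varepsilon$.

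b) Each line in the sum contains two points of the support, so the sum $S$ is finite. It has at most $S/\eta$ terms. By a),
\[
S\le3a^{2/3}\delta^{1/3}(S/\eta)^{2/3}+a+(\delta+2a/p)S/\eta .
\]
The last term is at most $S/2$, and the claim follows.

c) Otherwise choose $t=\lfloor\sqrt{a/\delta}\rfloor+1$ such lines. Their union has weight at least $2t\sqrt{a\delta}-\binom t2\delta\ge\frac32t\sqrt{a\delta}>a$, a contradiction.
\end{proof}

The next lemma is a weighted form of the counting argument behind Beck's theorem \cite{Beck}. Let $\rho$ be a weight on $\PP(V)$ of mass at most $1$, and put
\[
\varphi(v):=\min\{1,p\rho(v)\}.
\]
Order the support as $v_1\prec v_2\prec\cdots$, with $\rho$ non-increasing. Let $A$ be the least integer with $2^A>p$, so that $2^A\le2p$. We cut the support into consecutive blocks $S_0,\dots,S_A$. The last block $S_A$ consists of the $v$ with $\rho(v)<1/p$. The remaining $v_r$ have $r\le p$, and we put $v_r$ in $S_a$ if $2^a\le r<2^{a+1}$.

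For $v\prec v'$, let $vv'$ be the projective line that they span, and set
\[
m(v,v'):=\sum_{w\in vv',\ w\preceq v}\varphi(w).
\]
If $v\in S_a$, call the pair $(v,v')$ \textsf{exceptional} when $m(v,v')\ge3\cdot2^{a/2}$.

\begin{lemma}\label{Lem:Beck}
\leavevmode
\begin{itemize}
\item[a)] For a projective line $\Lambda$, let $\sigma(\Lambda)$ be the $\rho$-weight of the set of directions that belong to an exceptional pair spanning $\Lambda$. Then $\sum_\Lambda\sigma(\Lambda)\ll1$.
\item[b)] For $M\ge1$, the sum of $\rho(v)\rho(v')$ over the non-exceptional pairs $v\prec v'$ with $m(v,v')>M$ is $\ll1/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D_a=S_0\cup\dots\cup S_a$. Set $\gamma_A=2$. For $a<A$ set $\gamma_a=2^a\rho(v_{2^a})$, or $\gamma_a=0$ if $S_a$ is empty. Since $\gamma_a\le2\rho(S_{a-1})$ for $0<a<A$, we have
\begin{equation}\label{eq:blocks}
\sum_a\gamma_a\le5,\qquad \varphi(D_a)\le2^{a+1}\le4p,\qquad \rho\le\gamma_a2^{-a}\varphi\ \text{ on }S_a.
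\end{equation}

a) Let $\cL_b$ be the set of lines spanned by exceptional pairs whose first member is in $D_b$. Lemma \ref{Lem:inc}c), applied to $\varphi|_{D_a}$ for each $a\le b$, gives $|\cL_b|\ll2^{b/2}$. A direction $w\in S_b$ can contribute to $\sigma(\Lambda)$ only if $\Lambda\in\cL_b$. Let $t(w)$ be the number of lines of $\cL_b$ through $w$. We have $t\le1+\binom t2$, and two lines meet at most once. So the total contribution of $S_b$ is at most
\[
\gamma_b2^{-b}\sum_{w\in S_b}\varphi(w)t(w)\le\gamma_b2^{-b}\bigl(\varphi(S_b)+|\cL_b|^2\bigr)\ll\gamma_b .
\]
Now sum over $b$.

b) We may assume $M\ge18$. By dyadic summation it suffices to treat the pairs with $M<m(v,v')\le2M$. Consider those with $v\in S_a$ and $v'\in S_b$, where $a\le b$. If there are any, then $M<3\cdot2^{a/2}$. Their lines lie in the set $\cL$ of lines $\Lambda$ with $\varphi(\Lambda\cap D_a)\ge M$. By Lemma \ref{Lem:inc}b),
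\[
|\cL|\ll4^a/M^3+2^a/M\ll4^a/M^3 .
\]
On a given line, the possible first members $v$ have total $\varphi$-weight at most $2M$, as one sees by considering the last of them. Therefore Lemma \ref{Lem:inc}a) and $2^b\le2p$ give
\[
\sum\varphi(v)\varphi(v')\le2M\sum_{\Lambda\in\cL}\varphi(\Lambda\cap S_b)
\ll M\bigl((2^b|\cL|)^{2/3}+2^b+|\cL|\bigr)\ll\frac{2^{a+b}}M .
\]
By \eqref{eq:blocks}, these pairs contribute $\ll\gamma_a\gamma_b/M$ to the sum in the statement. Now sum over $a$ and $b$.
\end{proof}

\subsection{Proof of the weighted statement}

We prove Proposition \ref{Prop:SL} by induction on $n$. Let $n=2$ and $\Delta\ne0$. Distinct nonzero vectors $x_2$ define distinct lines $\{x\mid\Delta(x,x_2)=\tau\}$. So Lemma \ref{Lem:inc}a) gives the result, in the form \eqref{eq:homog}, assuming only that $\mu_i\le\delta_i$.

Let $n\ge3$. Replace $\rho$ by the average of $\rho$ and the $n$ push-forwards of the $\mu_i$ to $\PP(V)$, and replace each $\mu_i$ by $\mu_i/(n+1)$. This preserves \eqref{eq:hyp} and changes the sum by a constant factor. We may thus assume that
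\begin{equation}\label{eq:dom}
\mu_i(\{x\mid[x]=v\})\le\rho(v)\qquad\text{for all $i$ and $v$.}
\end{equation}
We use the notation of Lemma \ref{Lem:Beck} for this $\rho$. The vectors of a solution have distinct directions. By symmetry, it suffices to count the solutions with $[x_i]\prec[x_n]$ for all $i<n$. For $i<n$ put
\[
\eta_i:=2\delta_i+(\delta_i\delta_n)^{1/3}+4/p\ll\Psi .
\]

\paragraph{Case 1: $([x_i],[x_n])$ is exceptional for some $i<n$.}
Fix $i$, the line $\Lambda$ spanned by this pair, and the other $n-2$ vectors. The equation for $(x_i,x_n)$ is given by an alternating form on the two-dimensional space underlying $\Lambda$. By \eqref{eq:dom}, each of $x_i,x_n$ ranges over a set of weight at most $\sigma(\Lambda)\le1$. The case $n=2$ bounds the contribution by $O(\sigma(\Lambda)\Psi)$. Summing over the other vectors with their weights, and over $\Lambda$ by Lemma \ref{Lem:Beck}a), gives $O(\Psi)$.

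\paragraph{Case 2: $\mu_i(x_i+kx_n)\ge\eta_i$ for some $i<n$.}
Given $x_1,\dots,x_{n-1}$ and the affine line $\ell=x_i+kx_n$, the direction of $x_n$ is known, and the equation determines $x_n$. By Lemma \ref{Lem:inc}b), the contribution for a given $i$ is at most
\[
\delta_n\sum_{\ell:\ \mu_i(\ell)\ge\eta_i}\mu_i(\ell)\ll\frac{\delta_i\delta_n}{\eta_i^2}+\delta_n\le(\delta_i\delta_n)^{1/3}+\delta_n\le\Psi .
\]

\paragraph{Case 3: the remaining solutions.}
Fix $z=x_n$. For $i<n$, let $P_i(z)$ be the set of $x$ in the support of $\mu_i$ such that $[x]\prec[z]$, the pair $([x],[z])$ is not exceptional, and $\mu_i(x+kz)<\eta_i$. Call $x$ \textsf{light} if $\varphi([x])<\theta^{n-2}$. For $x\in P_i(z)$ define
\[
M_i(x,z):=\begin{cases}\mu_i(x+kz)/(\delta_i\theta^{n-3})&\text{if $x$ is light},\\ m([x],[z])&\text{otherwise.}\end{cases}
\]

\textbf{Claim 1.} For $M\ge1$ we have $\sum_z\mu_n(z)\,\mu_i(\{x\in P_i(z)\mid M_i(x,z)>M\})\ll1/M$.

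\begin{proof}[Proof of Claim 1]
For the points that are not light, use \eqref{eq:dom} and Lemma \ref{Lem:Beck}b). For light points we count collisions, as in Kaufman's projection argument \cite{Kaufman}. If $x$ is light, every $v\succeq[x]$ has $\rho(v)<\theta^{n-2}/p\le\delta_i\theta^{n-3}$. A point $x'\ne x$ lies on $x+kz$ only if $[z]=[x'-x]$. Hence, by \eqref{eq:dom},
\[
\sum_{z:\ [x]\prec[z]}\mu_n(z)\mu_i(x+kz)\le\mu_i(x)+\sum_{x'\ne x}\mu_i(x')\,\delta_i\theta^{n-3}\le2\delta_i\theta^{n-3}.
\]
Apply Markov's inequality, and sum over $x$ with the weights $\mu_i(x)$.
\end{proof}

Let $T_i$ be the least integer with $2^{T_i}\delta_i\ge\eta_i$. Define the class of $x\in P_i(z)$ to be the least $t\in\{0,\dots,T_i-1\}$ with $M_i(x,z)\le2^t$, or $T_i$ if there is no such $t$. Restrict $\mu_i$ to class $t$ and push it forward to $\overline V=V/kz$. Call the result $\mu_{i,t}$ and its mass $w_{i,t}(z)$. By construction and by Claim 1,
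\begin{equation}\label{eq:tails}
\sum_tw_{i,t}(z)\le1,\qquad\sum_z\mu_n(z)w_{i,t}(z)\ll2^{-t}.
\end{equation}
Let $\overline\rho$ be the push-forward of $\rho$ under $\PP(V)\setminus\{[z]\}\to\PP(\overline V)$.

\textbf{Claim 2.} For nonzero $\overline x\in\overline V$ we have
$\mu_{i,t}(\overline x)\le2^{t+1}\delta_i\max\bigl\{\theta^{n-3},\min\{1,p\overline\rho([\overline x])\}\bigr\}$.

\begin{proof}[Proof of Claim 2]
Let $t<T_i$, and consider the points of class $t$ on the affine line above $\overline x$. The light ones have total weight at most $2^t\delta_i\theta^{n-3}$, by the definition of $M_i$. Every other one, say $x$, has $\mu_i(x)\le\delta_i\varphi([x])$ by \eqref{eq:hyp}. The directions of these other points are distinct and lie on one projective line through $[z]$. The sum of $\varphi$ over them is at most $2^t$, as one sees by considering the last of them. It is also at most $p\overline\rho([\overline x])$. This proves the claim for $t<T_i$.

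For $t=T_i$, we use \eqref{eq:dom} and $p\eta_i\ge1$:
\[
\mu_{i,t}(\overline x)\le\min\{\eta_i,\overline\rho([\overline x])\}\le\eta_i\min\{1,p\overline\rho([\overline x])\}\le2^t\delta_i\min\{1,p\overline\rho([\overline x])\}.\qedhere
\]
\end{proof}

Claim 2 is hypothesis \eqref{eq:hyp} in dimension $n-1$, with $2^{t+1}\delta_i$ in place of $\delta_i$. Apply the inductive hypothesis, in the form \eqref{eq:homog}, to $\Delta(\cdot,\dots,\cdot,z)$ on $\overline V$, and sum over all choices of classes. By the first part of \eqref{eq:tails}, the weighted number of tuples $(x_1,\dots,x_{n-1})$ for our fixed $z$ is
\[
\ll\sum_{i<j<n}(\delta_i\delta_j)^{1/3}\sum_{s,t}2^{(s+t)/3}\bigl(w_{i,s}(z)w_{j,t}(z)\bigr)^{2/3}+\sum_{i<n}\sum_{t\le T_i}2^t\delta_i+\frac1p .
\]
The middle term is $\ll\sum_i\eta_i\ll\Psi$. By \eqref{eq:tails} and the Cauchy--Schwarz inequality,
\[
\sum_z\mu_n(z)\bigl(w_{i,s}(z)w_{j,t}(z)\bigr)^{2/3}\le\sum_z\mu_n(z)\bigl(w_{i,s}(z)w_{j,t}(z)\bigr)^{1/2}\ll2^{-(s+t)/2}.
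\]
Since $\sum_{s,t\ge0}2^{-(s+t)/6}$ converges, Case 3 contributes $O(\Psi)$. This completes the induction.\qed

\section{The symplectic group}\label{Sec:Sp}

\subsection{Reduction to a statement about rich lines}

\begin{proposition}\label{Prop:Sp}
Let $(V,\omega)$ be a symplectic space of dimension $n$, and let $N,K\ge1$. Suppose that for every $P\subset V$ with $|P|\le N$, and every real $r$ with $K\le r\le2\sqrt N$,
\begin{equation}\label{eq:rich}
\#\{(x,\ell)\mid \ell\text{ an affine line},\ x\in P\cap\ell,\ |P\cap\ell|>r\}\le K^3N/r^2 .
\end{equation}
Let $c=(c_{ij})$ be an invertible alternating $n\times n$ matrix, and let $E_1,\dots,E_n\subset V$ have size at most $N$. Then
\[
\#\{(x_1,\dots,x_n)\in E_1\times\dots\times E_n\mid\omega(x_i,x_j)=c_{ij}\text{ for all }i,j\}\ll(NK)^{n/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm:Sp}]
For $2+4N/p\le r\le2\sqrt N$, Lemma \ref{Lem:inc}b) bounds the left side of \eqref{eq:rich} by $O(N^2/r^2)$. So \eqref{eq:rich} holds with $K=C(N^{1/3}+N/p)$, for an absolute constant $C$. Apply the proposition with $E_i=E$ and $c_{ij}=\omega(u_i,u_j)$.
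\end{proof}

\begin{remark}\label{Rem:large}
Condition \eqref{eq:rich} holds trivially with $K=3\sqrt N$, and with $K=q$ if $k=\F_q$. So for sets of any size the proposition also gives the bound $N^{3n/4}$ over every field, and $(qN)^{n/2}$ over $\F_q$. We do not determine the exact order for every $N>p^2$.
\end{remark}

\subsection{Entropy preparations}

All random variables take finitely many values, and logarithms are to base $2$. We write $H$ for entropy and $I$ for mutual information.

Given the last vectors of a random frame, we will replace the earlier ones by nearly independent copies. Conditionally independent copies are a standard tool for entropy inequalities \cite{ZY}, and entropy is used for the joints problem in \cite{CY}. Here the copies must keep certain non-degeneracy properties of the frame. The first lemma achieves this at bounded cost. Its exchange argument is the cyclic optimality condition of entropic optimal transport \cite{BGN}. For related entropy estimates on bases of matroids, see \cite{AOV}.

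\begin{lemma}\label{Lem:resample}
Let $Y,R,S$ be random variables, with $Y\in V$. Let $U_1,U_2,U_3$ be linear subspaces of $V$ determined by $(R,S)$, and suppose that $Y\notin U_1\cup U_2\cup U_3$ always. Then, on an extension of the probability space, there is a $Y'\notin U_1\cup U_2\cup U_3$ such that $(Y',S)$ has the law of $(Y,S)$ and $I(Y';R\mid S)\ll1$.
\end{lemma}

\begin{proof}
We treat each value of $S$ separately, so assume that $S$ is constant. Call $(y,r)$ allowed if $y\notin\bigcup_jU_j(r)$. Equivalently, $y^{\otimes3}\notin U(r)$, where $U(r)$ is the kernel of $V^{\otimes3}\to\bigotimes_jV/U_j(r)$. Consider the laws that are supported on allowed pairs and have the same two marginals as $(Y,R)$. Choose one, $\pi$, of maximal entropy, and let $(Y',R)$ have law $\pi$. Put
\[
f(y,r)=\frac{\pi(y,r)}{\Pr(Y=y)\Pr(R=r)},\qquad\text{so that}\qquad I(Y';R)=\mathbb E_\pi\log f .
\]

Let $D=n^3$, and draw independent pairs $(y_0,r_0),\dots,(y_D,r_D)$ from $\pi$. For $i\ne j$, draw an arc $i\to j$ if $(y_i,r_j)$ is allowed. This directed graph contains a cycle. Otherwise we could reorder so that $y_i^{\otimes3}\in U(r_j)$ whenever $i<j$. Since $y_j^{\otimes3}\notin U(r_j)$, this would give $D+1$ independent vectors in $V^{\otimes3}$.

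Write $i^+$ for the successor of $i$ on a cycle. Move a small mass $\varepsilon$ from $(y_i,r_i)$ to $(y_i,r_{i^+})$, for every $i$ on the cycle. This preserves both marginals and uses only allowed pairs. The right derivative of the entropy at $\varepsilon=0$ is
\[
\sum_i\log\pi(y_i,r_i)-\sum_i\log\pi(y_i,r_{i^+}),
\]
read as $+\infty$ if some $\pi(y_i,r_{i^+})$ vanishes. By maximality it is at most $0$. Thus $\prod_if(y_i,r_{i^+})\ge\prod_if(y_i,r_i)$, and in particular
\[
\max_{i\ne j}f(y_i,r_j)\ge\min_{0\le i\le D}f(y_i,r_i).
\]
For $i\ne j$ the variables $y_i,r_j$ are independent, so $\mathbb Ef(y_i,r_j)=1$. Markov's inequality now gives
\[
\pi(f\ge2^t)^{D+1}\le D(D+1)2^{-t}\qquad(t\ge0).
\]
Therefore $\mathbb E_\pi\log f\le\int_0^\infty\pi(f\ge2^t)\,dt\ll1$.
\end{proof}

Let $X=(X_1,\dots,X_n)$ be a random tuple of vectors. Write $X_{>b}=(X_{b+1},\dots,X_n)$, and define $X_{\ge b}$ similarly. A \textsf{copy at level $b$} is a random tuple $Z=(Z_1,\dots,Z_{b-1})$ such that each $(Z_i,X_{\ge b})$ has the law of $(X_i,X_{\ge b})$, and
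\[
H(Z\mid X_{\ge b})\ge\sum_{i<b}H(Z_i\mid X_{\ge b})-O(1).
\]

\begin{lemma}\label{Lem:copies}
If $Z^{(b)}$ is a copy at level $b$ for each $b=1,\dots,n$, then
\[
2H(X)\le\sum_{i=1}^nH(X_i)+\sum_{b=1}^nH(X_b\mid Z^{(b)},X_{>b})+O(1).
\]
\end{lemma}

\begin{proof}
For $Z=Z^{(b)}$, subadditivity and the definition of a copy give
\begin{align*}
H(X_b\mid X_{>b})-H(X_b\mid Z,X_{>b})&=H(Z\mid X_{>b})-H(Z\mid X_{\ge b})\\
&\le\sum_{i<b}\bigl(H(X_i\mid X_{>b})-H(X_i\mid X_{\ge b})\bigr)+O(1).
\end{align*}
Sum over $b$. For fixed $i$, the terms on the right telescope to $H(X_i)-H(X_i\mid X_{>i})$. It remains to use $\sum_iH(X_i\mid X_{>i})=H(X)$ on both sides.
\end{proof}

For symplectic frames, $Z^{(b)}$ and $X_{>b}$ will confine $X_b$ to a line. One such line may contain far more than $K$ points of $E_b$. The next lemma shows that a suitable partner line compensates for this.

\begin{lemma}\label{Lem:pair}
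Assume \eqref{eq:rich}, and let $P,P'\subset V$ have size at most $N$. Let $x\in P$ and $x'\in P'$ be random points, and let $\ell\ni x$ and $\ell'\ni x'$ be random affine lines with $|P\cap\ell|,|P'\cap\ell'|\le2\sqrt N$. Suppose that $(\ell,\ell')$ determines $(x,x')$. Then
\[
H(x)+H(x')+H(x\mid\ell,x')+H(x'\mid\ell',x)\le2\log(NK)+O(1).
\]
\end{lemma}

\begin{proof}
Put $r=|P\cap\ell|$ and $r'=|P'\cap\ell'|$. Define a random integer $J$ as follows. If $\max\{r,r'\}\le K$, set $J=0$. Otherwise define $|J|\ge1$ by
\[
2^{|J|-1}K<\max\{r,r'\}\le2^{|J|}K,
\]
and take $J>0$ if $r\ge r'$ and $J<0$ if $r<r'$. Write $H_j$ for entropy conditional on the event $J=j$. Let $Q_j$ be the left side of the desired inequality, computed with $H_j$.

Clearly $Q_0\le2\log(NK)$. Let $j>0$ be a value of $J$. Then $H_j(x')\le\log N$ and $H_j(x\mid\ell,x')\le\log(2^jK)$. Since $(\ell,\ell')$ determines $x'$, we have $H_j(x'\mid\ell',x)\le H_j(\ell\mid x)$. So \eqref{eq:rich}, with threshold $2^{j-1}K$, gives
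\[
H_j(x)+H_j(x'\mid\ell',x)\le H_j(x,\ell)\le\log(4^{1-j}NK).
\]
The case $j<0$ is symmetric. Thus $Q_j\le2\log(NK)+2-|j|$ for every $j$.

Conditioning on $J$ lowers each of the four entropies by at most $H(J)$. Hence their sum is at most $2\log(NK)+2-\mathbb E|J|+4H(J)$. Finally, Gibbs' inequality gives
\[
H(J)\le\tfrac14\mathbb E|J|+\log\sum_{j\in\mathbb Z}2^{-|j|/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Sp}}

We use induction on the even integer $n$, the case $n=0$ being trivial. Call the tuples being counted frames. They are bases, since $c$ is invertible.

Call a line \textsf{heavy} for $E_i$ if it contains more than $2\sqrt N$ points of $E_i$. By Lemma \ref{Lem:inc}c) there are at most $\sqrt N$ such lines. Split $E_i$ into the points that lie on at least two heavy lines and the remaining points. Each heavy line contains at most $\sqrt N$ points of the first part, so no line is heavy for that part. Hence, at the cost of a factor $2^n$, we may assume that
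\begin{equation}\label{eq:one}
\text{each point of $E_i$ lies on at most one line that is heavy for $E_i$.}
\end{equation}

For any basis $x=(x_1,\dots,x_n)$, define $y_i(x)$ by $\omega(x_i,y_i(x))=1$ and $\omega(x_j,y_i(x))=0$ for $j\ne i$. Put
\begin{equation}\label{eq:line}
\ell_i(x):=x_i+ky_i(x)=\{v\in V\mid\omega(x_j,v)=\omega(x_j,x_i)\text{ for all }j\ne i\}.
\end{equation}
If $x$ is a frame, then
\begin{equation}\label{eq:dual}
y_i(x)=\sum_j(c^{-1})_{ji}\,x_j,\qquad \omega(y_i(x),y_j(x))=(c^{-1})_{ji}.
\end{equation}
The matrix $c^{-1}$ is alternating and invertible, so some term of its Pfaffian is nonzero. After relabelling, we may assume that $(c^{-1})_{b-1,b}\ne0$ for every even $b$. We call $b-1$ and $b$ partners.

\paragraph{Case 1: frames with $\ell_i(x)$ heavy for $E_i$, for some $i$.}
Fix $i$, and let $j$ be its partner. By \eqref{eq:one} and the normalization $\omega(x_i,y_i)=1$, the point $x_i$ determines $y_i=y_i(x)$. Fix one of the at most $N$ pairs $(x_i,y_i)$. For $l\ne i,j$, the vectors $x_l+c_{li}y_i$ lie in the symplectic space $\spn(x_i,y_i)^\perp$, which has dimension $n-2$. They are independent, because $x_j$ has a nonzero coefficient in the expression \eqref{eq:dual} for $y_i$. Their Gram matrix is $(c_{lm})_{l,m\ne i,j}$, and they lie in fixed translates of the sets $E_l$. By induction there are $\ll(NK)^{(n-2)/2}$ choices for them, and \eqref{eq:dual} then determines $x_j$. So this case contributes $\ll N(NK)^{(n-2)/2}\le(NK)^{n/2}$.

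\paragraph{Case 2: the remaining frames.}
Assume that there is such a frame, and let $X$ be a uniformly random one. Fix an even $b$. Given tuples $Z,W\in V^{b-2}$, write $\widehat Z=(Z,X_{\ge b-1})$ and $\widehat W=(W,X_{\ge b-1})$.

\textbf{Claim.} There are random tuples $Z,W$ such that $Z$ is a copy at level $b-1$, the tuple $(W,X_{b-1})$ is a copy at level $b$, and the following always hold:
\begin{itemize}
\item[(i)] $\widehat Z$ and $\widehat W$ are bases;
\item[(ii)] $\ell':=\ell_{b-1}(\widehat Z)$ is not heavy for $E_{b-1}$, and $\ell:=\ell_b(\widehat W)$ is not heavy for $E_b$;
\item[(iii)] $\omega(y_{b-1}(\widehat Z),y_b(\widehat W))\ne0$.
\end{itemize}

\begin{proof}[Proof of Claim]
Start with $Z=W=(X_1,\dots,X_{b-2})$. Then (i)--(iii) hold.

For any $x\in V^n$, define $\widetilde y_i(x)$ by
\[
\omega(v,\widetilde y_i(x))=\det(x_1,\dots,x_{i-1},v,x_{i+1},\dots,x_n)\qquad(v\in V).
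\]
It is linear in each $x_j$ with $j\ne i$, and it equals $\det(x)y_i(x)$ if $x$ is a basis. Let $L_i$ be the one-dimensional subspace parallel to the line through $X_i$ that is heavy for $E_i$, or $L_i=0$ if there is no such line. By \eqref{eq:one}, $L_i$ is a function of $X_i$. Conditions (i)--(iii) together are equivalent to
\begin{gather*}
\det\widehat Z\ne0,\qquad\det\widehat W\ne0,\qquad
\widetilde y_{b-1}(\widehat Z)\notin L_{b-1},\qquad\widetilde y_b(\widehat W)\notin L_b,\\
\omega(\widetilde y_{b-1}(\widehat Z),\widetilde y_b(\widehat W))\ne0 .
\end{gather*}
When all other vectors are fixed, these require a given $Z_i$ or $W_i$ to avoid three linear subspaces. So Lemma \ref{Lem:resample} lets us replace that vector while keeping (i)--(iii).

First replace $Z_1,\dots,Z_{b-2}$ in this order. Take $S=X_{\ge b-1}$, and let $R$ consist of $W$ and the other entries of $Z$. The final vectors satisfy $I(Z_i;Z_1,\dots,Z_{i-1}\mid X_{\ge b-1})\ll1$. By the chain rule, $Z$ is a copy at level $b-1$.

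Then replace $W_1,\dots,W_{b-2}$ in this order. Take $S=X_{\ge b}$, and let $R$ consist of $X_{b-1}$, $Z$ and the other entries of $W$. The final vectors satisfy $I(W_i;X_{b-1},W_1,\dots,W_{i-1}\mid X_{\ge b})\ll1$. So $(W,X_{b-1})$ is a copy at level $b$.
\end{proof}

By the definition of a copy, $\omega(Z_i,X_{b-1})=c_{i,b-1}$ and $\omega(W_i,X_b)=c_{ib}$. Thus, by \eqref{eq:line}, $\ell'$ is determined by $(Z,X_{\ge b})$, and $\ell$ is determined by $(W,X_{b-1},X_{>b})$. The two corresponding terms in Lemma \ref{Lem:copies} therefore satisfy
\begin{align*}
\lambda_{b-1}&:=H(X_{b-1}\mid Z,X_{\ge b})\le H(X_{b-1}\mid\ell',X_b),\\
\lambda_b&:=H(X_b\mid W,X_{b-1},X_{>b})\le H(X_b\mid\ell,X_{b-1}).
\end{align*}
The point $X_{b-1}$ is $\omega$-orthogonal to the direction $y_b(\widehat W)$ of $\ell$. By (iii), it is the only point of $\ell'$ with this property. Likewise, $X_b$ is the only point of $\ell$ orthogonal to the direction of $\ell'$. So $(\ell,\ell')$ determines $(X_b,X_{b-1})$. By (ii), Lemma \ref{Lem:pair} applies and gives
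\[
H(X_{b-1})+H(X_b)+\lambda_{b-1}+\lambda_b\le2\log(NK)+O(1).
\]
Sum over the even $b$. Lemma \ref{Lem:copies} yields $2H(X)\le n\log(NK)+O(1)$. The number of frames in Case 2 is thus $2^{H(X)}\ll(NK)^{n/2}$.\qed

\section{Orthogonal groups}\label{Sec:O}

Let $\operatorname{char}k\ne2$. We verify the remaining entry of Table \ref{Tab:results}, namely $|T^{\OO(V,B)}_{E,u}|\ll N^{n/2}$. The bound for $\SO(V,B)$ follows by inclusion.

Let $X$ be a uniformly random frame of type $u$ in $E$, and fix $b$. Start from $Z=(X_1,\dots,X_{b-1})$, and apply Lemma \ref{Lem:resample} to each entry in turn, with $S=X_{\ge b}$ and with the other entries as $R$. This gives a copy $Z$ at level $b$ such that $(Z,X_{\ge b})$ is always a basis.

Given $Z$ and $X_{>b}$, the prescribed values of $B(Z_i,X_b)$ and of $B(X_j,X_b)$ for $j>b$ confine $X_b$ to a line. Write this line as $x+ky$, where $x$ is a possible value of $X_b$. Since $(Z,x,X_{>b})$ is a basis, we may normalize so that $B(x,y)=1$. The remaining equation $B(x+ty,x+ty)=B(x,x)$ reads $2t+t^2B(y,y)=0$, which has at most two solutions. So $H(X_b\mid Z,X_{>b})\le1$. Lemma \ref{Lem:copies} now gives $2H(X)\le n\log N+O(1)$, as required.

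\end{document}
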